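\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Zb}{\bar Z}
\newcommand{\Boxw}{\widetilde\Box}
\newcommand{\Hw}{\tilde H}
\newcommand{\Gw}{\tilde G}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Let $p$ be a subharmonic, nonharmonic polynomial on $\C$ and $\tau>0$. We bound the heat kernels of the two Laplacians associated with $\bar\p$ on $L^2(\C,e^{-2\tau p})$, together with all their derivatives. The decay is measured by a metric built from the distance to the complex zeros of $\triangle p$, which dominates the Agmon metric. For every $p$ we prove matching lower bounds off sets of arbitrarily small relative measure, and we characterize the $p$ for which the Gaussian bound suggested by Mehler's formula holds. Our bounds replace estimates of Raich, which we show to be false in general.
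\end{abstract}

\title[Upper and Lower Estimates of Heat Kernels in $\R\times\C$]
{Upper and Lower Estimates for Relative Fundamental Solutions of Heat Equations in $\R\times\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this article is to find the true size of the heat kernels attached to the weighted $\bar\p$-operator on $\C$ when the weight is a polynomial. We prove pointwise upper bounds and show that, up to the constants, they can be reversed at most points.

Fix a subharmonic, nonharmonic polynomial $p$ and $\tau>0$. Write $z=x_1+ix_2$ and $\phi=\tau p$, and set
\[
\Zb=\frac{\p}{\p\bar z}+\frac{\p\phi}{\p\bar z},\qquad
Z=-\Zb^*=\frac{\p}{\p z}-\frac{\p\phi}{\p z},\qquad
\Box=-\Zb Z,\qquad \Boxw=-Z\Zb .
\]
Both $\Box$ and $\Boxw$ are essentially self-adjoint on $C_c^\infty(\C)$ \cite{Che73}. The heat equations
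\[
\frac{\p u}{\p s}+\Box u=0\qquad\text{and}\qquad \frac{\p\tilde u}{\p s}+\Boxw\tilde u=0
\]
are solved by $e^{-s\Box}$ and $e^{-s\Boxw}$, whose kernels we call $H(s,z,w)$ and $\Hw(s,z,w)$. As $s\to\infty$, $e^{-s\Boxw}$ tends strongly to the Szeg\"o projection $S$ onto $\ker\Zb$. Its kernel $S(z,w)$ is the Bergman kernel of $L^2(\C,e^{-2\phi})$ multiplied by $e^{-\phi(z)-\phi(w)}$. The kernel of $e^{-s\Boxw}(I-S)$ is $\Gw=\Hw-S$. Changing the sign of $\tau$ exchanges $\Box$ and $\Boxw$ up to complex conjugation, so $\tau>0$ is no restriction.

\subsection{Background}
Let $\mu(z)$ be, roughly, the radius of the disk about $z$ on which $\triangle\phi$ has mass one, and let $d$ be the distance in the Agmon metric $|dz|/\mu(z)$. Christ \cite{Chr91} proved that $S(z,w)$ decays like $e^{-c\,d(z,w)}$. Delin \cite{Del98}, Marzo and Ortega-Cerd\`a \cite{MO09} and Dall'Ara \cite{Dal15} obtained related estimates for other weights. For magnetic Schr\"odinger heat kernels, Kurata \cite{Kur00} obtained time decay of the form $\exp(-c(s/\mu(z)^2)^{a})$ with a small $a>0$.

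The kernels $H$, $\Hw$ and $\Gw$ were studied by Raich \cite{Rai06,Rai07,Rai12}, with a view to the $\Box_b$-heat equation on the model $\{\Imm z_2=p(z_1)\}$; see also \cite{NS01,Str09,BR13}. Besides the Gaussian $e^{-c|z-w|^2/s}$, his bounds contain the factors $e^{-c|z-w|/\mu(z)}$ and $e^{-cs/\mu(z)^2}$. In particular, the main theorems of \cite{Rai07} and the estimate for $H$ recalled there imply
\begin{gather}
|S(z,w)|\le C\mu(z)^{-2}e^{-c|z-w|/\mu(z)},\label{eq:oldS}\\
K(s,z,z)\le C\max\{s^{-1},\mu(z)^{-2}\}\,e^{-cs/\mu(z)^2},\qquad K=H,\ \Gw.\label{eq:oldT}
\end{gather}

All of these exponents grow like $\tau^{1/2}$ at most. It is known that real analyticity and \emph{strict} positivity of the curvature give more: Bergman kernels then decay like $e^{-c\tau}$ off the diagonal (see \cite{Chr13a,Chr13b,HLX17}), and magnetic eigenfunctions have Gaussian decay \cite{Erd96,Nak96,GRV19}. We know of no such estimate that is global and uniform where $\triangle p$ degenerates.

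\subsection{Refinement of the Problem}
If $\triangle\phi$ is constant, Mehler's formula shows that $\Hw$ decays with exponent comparable to $|z-w|^2/s+\triangle\phi\,|z-w|^2$. The best that one could hope for in general is therefore
\begin{equation}\label{eq:hope}
\frac{|z-w|^2}{s}+\int_{D(z,|z-w|)}\triangle\phi .
\end{equation}
We prove that \eqref{eq:hope} is correct for most pairs $(z,w)$, for every $p$. It is correct for all pairs exactly when $\triangle p$ satisfies a simple ellipticity condition. Otherwise there are thin regions in which $\triangle p$ is unusually small, and the decay along them is slower.

The possibility of moving to a place where $\triangle p$ is smaller also affects \eqref{eq:oldS} and \eqref{eq:oldT}, whose rates are frozen at $z$. We show that \eqref{eq:oldS} is false for $p=x_1^4$ and that \eqref{eq:oldT} is false whenever $\triangle p$ is not constant. An improvement of \cite{Rai07} must thus also be a correction. We use none of the kernel estimates of \cite{Rai06,Rai07,Rai12}.

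\section{Definitions and Principal Results}\label{sec:results}

Let $B=\tau\triangle p$ have degree at most $2m-2$. Since Mehler's formula settles the constant case, we assume that $B$ is not constant. We write $a\les b$ if $a\le Cb$, and $a\sim b$ if $a\les b\les a$. Unless we say otherwise, the positive constants $c,C$ depend only on $m$ and on the number of derivatives taken. Define
\[
\Phi(z,r)=r^2\max_{|\zeta-z|\le r}B(\zeta),\qquad \Phi(z,\mu(z))=1,\qquad \delta(s,z)=\min\{s^{1/2},\mu(z)\}.
\]
Then $\Phi(z,r)\sim\int_{D(z,r)}B$. In the notation of \cite{Rai07}, $\Phi\sim\tau\Lambda$ and $\mu(z)\sim\mu_p(z,1/\tau)$.

We need one more length. Regard $B$ as a polynomial in $(x_1,x_2)\in\C^2$, let $\nu(z)$ be the distance from $z\in\R^2$ to its complex zero set, and put
\[
\rho(z)=\max\{\mu(z),\nu(z)\},\qquad
\sigma(z)=\frac{\Phi(z,\rho(z))}{\rho(z)}\sim\frac1{\mu(z)}+B(z)\nu(z).
\]
Let $d_\sigma$ be the distance in the metric $\sigma(z)|dz|$. Our exponents are
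\begin{align*}
\DD(z,w)&=\min\big\{\Phi(z,|z-w|),\ d_\sigma(z,w)\big\},\\
\TT(s,z)&=\inf_{v\in\C}\Big(\DD(z,v)+\frac{s}{\mu(v)^2}\Big),\\
\EE(s,z,w)&=\frac{|z-w|^2}{s}+\DD(z,w)+\TT(s,z)+\TT(s,w).
\end{align*}
Let $W=\p_w+\p_w\phi$ and $\bar W=\p_{\bar w}-\p_{\bar w}\phi$. Throughout, $Y^\alpha$ is a product of $|\alpha|$ operators chosen from $Z,\Zb$, acting in $z$, and $W,\bar W$, acting in $w$.

\begin{thm}\label{thm:H}
For all $s>0$, $z,w\in\C$ and $n\ge0$,
\begin{align}
|Y^\alpha\Hw(s,z,w)|&\le \frac{C}{\delta(s,z)^{2+|\alpha|}}\,e^{-c\frac{|z-w|^2}{s}}e^{-c\DD(z,w)},\label{eq:Hw}\\
|\p_s^nY^\alpha H(s,z,w)|&\le \frac{C}{s^{1+n+\frac12|\alpha|}}\,e^{-c\EE(s,z,w)}.\label{eq:H}
\end{align}
If $\p_s^nY^\alpha S\equiv0$, then \eqref{eq:H} also holds with $\Hw$ in place of $H$.
\end{thm}

\begin{thm}\label{thm:G}
For all $s>0$ and $z,w\in\C$,
\begin{align}
|Y^\alpha S(z,w)|&\le C\mu(z)^{-2-|\alpha|}e^{-c\DD(z,w)},\label{eq:S}\\
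|Y^\alpha\Gw(s,z,w)|&\le Ce^{-c(\DD(z,w)+\TT(s,z)+\TT(s,w))}
\max\bigg\{\frac{e^{-c\frac{|z-w|^2}{s}}}{s^{1+\frac12|\alpha|}},\ \frac1{\mu(z)^{2+|\alpha|}}\bigg\}.\label{eq:G}
\end{align}
\end{thm}

We have $\sigma\ge1/\mu$ and $d(z,w)^2\les1+\Phi(z,|z-w|)$. So \eqref{eq:S} contains Christ's estimate for polynomial weights, and it squares his exponent whenever $\DD\sim\Phi$. By Lemma \ref{lem:size}, this is always the case for $|z-w|\le\rho(z)$. In particular, if $\triangle p(z)>0$ and $w\ne z$, then $\DD(z,w)$ grows like $\tau$ as $\tau\to\infty$. For $p=|z|^{2m}$,
\[
\DD\sim\tau|z-w|^2(|z|+|w|)^{2m-2},\qquad
1+\TT\sim1+\min\big\{s\mu(z)^{-2},\ \tau|z|^{2m}+s\tau^{1/m}\big\}.
\]
For $p=x_1^{2m}$, $\sigma\sim\tau^{1/2m}+\tau|x_1|^{2m-1}$, whereas $1/\mu\sim\tau^{1/2m}+\tau^{1/2}|x_1|^{m-1}$.

Lower bounds need an exceptional set, since the kernels can vanish. For instance, when $p=|z|^4$ the Bergman kernel is a Mittag-Leffler function of $z\bar w$ with infinitely many zeros. Given $z_0$, put $\mu^*(r)=\max_{|z-z_0|\le r}\mu(z)$. Let $R(s,z_0)$ be the least $R\ge\delta(s,z_0)$ for which
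\[
(1+\Phi(z_0,R))\,\mu^*(R)^2\ge s .
\]

\begin{thm}\label{thm:lower}
For each $\ep>0$ there is $C=C(m,\ep)$ with the following property. Let $s>0$, $z_0\in\C$ and $r\ge0$. Each inequality below holds, with $w=z+r\omega$, for all $(z,\omega)\in D(z_0,r_*)\times D(0,1)$ outside a set of relative measure at most $\ep$.
\begin{enumerate}
\item With $r_*=\max\{r,\delta(s,z_0)\}$,
\[
|\Hw(s,z,w)|\ge C^{-1}\delta(s,z)^{-2}e^{-C\frac{|z-w|^2}{s}}e^{-C\DD(z,w)} .
\]
This includes $s=\infty$, where $\Hw=S$.
\item With $r_*=\max\{r,R(s,z_0)\}$,
\[
|H(s,z,w)|\ge C^{-1}\delta(s,z)^{-2}e^{-C\EE(s,z,w)},
\]
and, if $s\ge\mu(z_0)^2$,
\[
|\Gw(s,z,w)|\ge C^{-1}\delta(s,z)^{-2}e^{-C(\DD(z,w)+\TT(s,z))}.
\]
\end{enumerate}
\end{thm}

The case $r=0$ gives two-sided estimates on the diagonal. The pairs with $\DD\ll\Phi$ may all lie in the exceptional set, so the next theorem tests the metric $\sigma$ separately.

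\begin{thm}\label{thm:tube}
Suppose that $p$ depends only on $x_1$, and let $\sigma_*=\min\sigma$. For all $z,w\in\C$ we have $\DD(z+iy,w)/y\to\sigma_*$ as $y\to+\infty$, and
\[
-C\sigma_*\le\limsup_{y\to+\infty}\frac{\log|S(z+iy,w)|}{y}\le-c\,\sigma_* .
\]
\end{thm}

We can now say exactly when \eqref{eq:hope} is correct. It turns out that \eqref{eq:oldS}, whenever it is true uniformly in $\tau$, improves to \eqref{eq:hope}.

\begin{thm}\label{thm:char}
The following are equivalent, where the constants may depend on $p$ but not on $\tau$.
\begin{enumerate}
\item[(a)] The estimate \eqref{eq:oldS} holds.
\item[(b)] Theorems \ref{thm:H} and \ref{thm:G} hold with $\Phi(z,|z-w|)$ in place of $\DD(z,w)$.
\item[(c)] The homogeneous part of $\triangle p$ of highest degree is positive away from the origin, and so is the first nonzero homogeneous part of its Taylor expansion at each of its real zeros.
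\end{enumerate}
\end{thm}

\begin{cor}\label{cor:false}
Fix $\tau>0$. If $p=x_1^4$, no positive constants $c,C$ make \eqref{eq:oldS} true. For any $p$ with $\triangle p$ nonconstant, no positive constants $c,C$ make \eqref{eq:oldT} true, either for $H$ or for $\Gw$.
\end{cor}

\begin{rem}
We do not claim that $\DD$ is optimal along every thin region for every $p$. Inside the exceptional sets of Theorem \ref{thm:lower}, we prove optimality only in the setting of Theorem \ref{thm:tube}.
\end{rem}

\section{Size Functions and Local Regularity}\label{sec:size}

Subtracting a harmonic polynomial from $\phi$ conjugates $Z$ and $\Zb$ by a unimodular function. Under $z\mapsto z_0+rz$, the function $B$ becomes $r^2B(z_0+r\,\cdot)$, $s$ becomes $s/r^2$, and the kernels are multiplied by $r^2$. The quantities $\Phi$, $\DD$, $\TT$ are unchanged. To \emph{normalize at $(z_0,r)$} means to make this change of variables and then remove the harmonic Taylor terms of $\phi$ at $0$. Afterwards, the coefficients of $\phi$ are $O(\Phi(z_0,r))$.

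All norms on the polynomials of degree at most $2m-2$ are equivalent. Hence, for $t\ge1$ and $|z-w|\le r$,
\begin{equation}\label{eq:doubling}
t^2\Phi(z,r)\le\Phi(z,tr)\les t^{2m}\Phi(z,r),\qquad \Phi(w,r)\sim\Phi(z,r).
\end{equation}
The functions $\mu,\nu,\rho$ are $1$-Lipschitz. Consequently $\sigma(w)\sim\sigma(z)$ when $|w-z|\le\rho(z)/2$. Factoring $B$ on complex lines through $z$ gives
\begin{equation}\label{eq:analytic}
\Big|\frac{B(z+\xi)}{B(z)}-1\Big|\le\Big(1+\frac{|\xi|}{\nu(z)}\Big)^{2m-2}-1,\qquad \xi\in\C^2,\ \nu(z)>0.
\end{equation}
On the complex ball of radius $r$ about $z$ we have $|\nabla B|\les r^{-1}\max_{\bar D(z,r)}B$, so
\begin{equation}\label{eq:nu}
\nu(z)\ges \frac{r\,B(z)}{\max_{\bar D(z,r)}B},\qquad r>0.
\end{equation}
Finally, $B$ has a complex zero within distance $\rho(z)$ of $z$. At that scale its constant Taylor term is therefore dominated by the others, and
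\begin{equation}\label{eq:growth}
\max_{\bar D(z,r)}B\ges\frac r{\rho(z)}\max_{\bar D(z,\rho(z))}B,\qquad r\ge\rho(z).
\end{equation}

\begin{lem}\label{lem:size}
\begin{enumerate}
\item[(a)] $\DD(z,w)\ges\Phi(z,\min\{|z-w|,\rho(z)\})$, and $\DD(z,w)\sim\DD(w,z)$.
\item[(b)] If $|z'-z|\le\mu(z)/2$ and $s/2\le s'\le s$, then
\[
1+\DD(z',w)\sim1+\DD(z,w),\qquad 1+\TT(s',z')\sim1+\TT(s,z).
\]
\item[(c)] $\mu(w)/\mu(z)\les(1+\DD(z,w))^m$ and $s/\mu(z)^2\les(1+\TT(s,z))^{2m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=|z-w|$.

(a) A path from $z$ to $w$ has length at least $t=\min\{r,\rho(z)/2\}$ inside $D(z,\rho(z)/2)$. Thus $d_\sigma(z,w)\ges t\sigma(z)\ge\Phi(z,t)$. The symmetry follows from \eqref{eq:doubling}.

(b) By \eqref{eq:doubling}, $1+\Phi(z',|z'-w|)\sim1+\Phi(z,r)$. If $r\le\rho(z)$, then $|z'-w|\le3\rho(z')$, and (a) shows that $\DD$ is comparable to $\Phi$ for both pairs. If $r>\rho(z)$, then $d_\sigma(z,z')\les\Phi(z,\rho(z))$, while (a) gives the reverse bound for both $d_\sigma(z,w)$ and $d_\sigma(z',w)$. These two distances are therefore comparable. The assertion about $\TT$ follows.

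(c) Since $\mu(w)\le\mu(z)+r$, it suffices to show that $r/\mu(z)\les\DD(z,w)^m$ when $r\ge\mu(z)$. For $\zeta\in\bar D(z,r)$ we have $\mu(\zeta)\le2r$, so
\[
(r/\mu(z))^2\le\Phi(z,r)\le\Phi(\zeta,2r)\les(r/\mu(\zeta))^{2m}.
\]
As $\sigma\ge1/\mu$, this gives $d_\sigma(z,w)\ges(r/\mu(z))^{1/m}$, and the first claim follows. For the second, write $s/\mu(z)^2=(s/\mu(v)^2)(\mu(v)/\mu(z))^2$ and use the first.
\end{proof}

By (c), powers of $\delta(s,z)/\delta(s,w)$ can be absorbed into $e^{-c\DD(z,w)}$ by decreasing $c$. In the same way, powers of $s^{1/2}/\delta(s,z)$ can be absorbed into $e^{-c\TT(s,z)}$.

\begin{lem}\label{lem:reg}
Let $L=\Box$ or $\Boxw$ and $r\le\mu(z)$. If $\p_su+Lu=0$ on $Q=(s-r^2,s]\times D(z,r)$ and $Y^\alpha$ acts in $z$, then
\[
|\p_s^nY^\alpha u(s,z)|\les r^{-2-2n-|\alpha|}\|u\|_{L^2(Q)}.
\]
\end{lem}

\begin{proof}
Normalize at $(z,r)$. The coefficients of $\phi$ are then bounded, and the claim is interior regularity for the heat equation with smooth lower order terms.
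\end{proof}

Let $K$ be $H$, $\Hw$ or $\Gw$. Each is a positive semidefinite kernel of a contraction, and solves a heat equation in $z$ and the conjugate equation in $w$. Lemma \ref{lem:reg} applied to $e^{-sL/2}f$ gives $K(s,z,z)\les\delta(s,z)^{-2}$. Hence
\begin{equation}\label{eq:apriori}
|K(s,z,w)|\le K(s,z,z)^{1/2}K(s,w,w)^{1/2}\les\delta(s,z)^{-1}\delta(s,w)^{-1}.
\end{equation}
Applying the lemma in each variable in turn, we also obtain
\begin{equation}\label{eq:deriv}
|\p_s^nY^\alpha K(s,z,w)|\les\min\{\delta(s,z),\delta(s,w)\}^{-2n-|\alpha|}\sup|K(s',z',w')|.
\end{equation}
The supremum is over $s/2\le s'\le s$, $|z'-z|\le\delta(s,z)/2$ and $|w'-w|\le\delta(s,w)/2$. On this set each of $1+|z-w|^2/s$, $1+\DD$ and $1+\TT$ varies by a bounded factor. So it is enough to prove \eqref{eq:Hw} and \eqref{eq:H} with no derivatives.

\section{Decay of Solutions}\label{sec:decay}

Let $X_1=\p_{x_1}+i\p_{x_2}\phi$ and $X_2=\p_{x_2}-i\p_{x_1}\phi$. Then
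\begin{equation}\label{eq:mag}
4\Box=-X_1^2-X_2^2+B,\qquad 4\Boxw=-X_1^2-X_2^2-B .
\end{equation}
In this section $\lambda\ge0$, and $M$ is a closed operator on a Hilbert space such that $\Rre(Mh,h)\le\lambda\|h\|^2$ on its domain. By a \emph{solution} on an open subset of $\C$ we mean a smooth function $U$, with values in the domain of $M$ equipped with the graph norm, such that
\[
\Box U=MU .
\]
We always write $F=\|U\|^2$. Since $\p_{x_j}^2F=2\|X_jU\|^2+2\Rre(X_j^2U,U)$, \eqref{eq:mag} gives
\begin{equation}\label{eq:sub}
\triangle F\ge(2B-8\lambda)F .
\end{equation}

\subsection{Decay at the scale $\mu$}

\begin{lem}\label{lem:mu}
There are $\kappa,c>0$ such that if $\lambda\le\kappa\mu(z)^{-2}$ and $U$ is a solution on $D(z,\mu(z)/2)$, then $F(z)\le(1-c)\sup_{D(z,\mu(z)/4)}F$.
\end{lem}

\begin{proof}
Normalize at $(z,\mu(z)/4)$ and let $D$ be the unit disk. Then $\max_{\bar D}B\sim1$ and $\lambda\le\kappa$, and we may assume that $\sup_DF=1$. Let $a\ge0$ be the mean of $1-F$ over $D$. Green's formula gives
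\[
1-F(0)=a+\int_Dg\,\triangle F,\qquad g(\zeta)=\frac1{2\pi}\Big(\log\frac1{|\zeta|}-\frac{1-|\zeta|^2}2\Big)>0 .
\]
By the equivalence of norms, $\int_DgB\ge c_0>0$. By Cauchy--Schwarz, $\int_DgB(1-F)\le Ca^{1/2}$. So \eqref{eq:sub} yields
\[
1-F(0)\ge a+2\max\{c_0-Ca^{1/2},0\}-C\kappa .
\]
For small $\kappa$ the right side is bounded below by a positive constant independent of $a$.
\end{proof}

\subsection{Gaussian decay at the scale $\nu$}
The next proposition is the source of the gain over Agmon estimates. We straighten the magnetic field by the Darboux map used in \cite{GRV19}. We then use a weight that depends on angular momentum as well as position. The idea of exploiting exponential decay of angular Fourier coefficients goes back to Erd\H{o}s \cite{Erd96}; see also \cite{Nak96}.

\begin{prop}\label{prop:gauss}
There are absolute constants $\ep_0,c,C>0$ with the following property. Suppose that $B=N(1+\beta)$, where $N\ge1$ and $|\beta|\le\ep_0$ on $\{x\in\C^2:|x|<20\}$. If $\lambda\le N/16$ and $U$ is a solution on $D(0,2)$, then
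\[
F(0)\le Ce^{-cN}\sup_{D(0,2)}F .
\]
\end{prop}

\begin{proof}
\emph{Step 1: change of variables.} Let
\[
y=\Psi(x)=\Big(x_1+\int_0^{x_1}\beta(t,x_2)\,dt,\ x_2\Big).
\]
On the complex ball of radius $10$, $\Psi$ is within $C\ep_0$ of the identity in $C^2$. So it has a holomorphic inverse on the ball of radius $9$, and this inverse is real at real points.

We have $X_j=\p_{x_j}-iA_j$, where the form $A=A_1dx_1+A_2dx_2$ satisfies $dA=B\,dx_1\wedge dx_2=N\,dy_1\wedge dy_2$. Thus $A-\frac N2(y_1dy_2-y_2dy_1)$ is exact. After multiplying $U$ by a unimodular function, we may assume that $X_j=\sum_k(\p_{x_j}\Psi_k)\nabla_k$, where
\[
\nabla_1=\p_{y_1}+\tfrac i2Ny_2,\qquad \nabla_2=\p_{y_2}-\tfrac i2Ny_1 .
\]
On $\{|y|\le1\}$ the equation becomes
\begin{equation}\label{eq:darboux}
-\nabla\cdot(I+a)\nabla U+b\cdot\nabla U+N(1+\gamma)U=4MU .
\end{equation}
The matrix $a$, the vector $b$ and the function $\gamma$ are holomorphic and $O(\ep_0)$ on the complex ball of radius $8$.

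Write $y=t(\cos\theta,\sin\theta)$, and express vectors and matrices in the polar frame. The radial component of $\nabla$ is $\p_t$. The angular component multiplies the $\ell$th Fourier coefficient in $\theta$ by $i(\ell/t-Nt/2)$. For fixed $t\le1$, each entry of $a,b,\gamma$ is holomorphic and $O(\ep_0)$ for $|\Imm\theta|\le1$. Its $k$th Fourier coefficient is therefore $O(\ep_0e^{-|k|})$.

\emph{Step 2: the weight.} Let $h$ be continuous, equal to $1$ on $(-\infty,\frac14]$, equal to $0$ on $[\frac12,\infty)$, and linear in between. Let $q(t,\ell)$ be the point of $[t^2-\frac18,t^2+\frac18]$ nearest to $2\ell/N$. Put
\[
\psi(t,\ell)=\eta N\,h(q(t,\ell)),\qquad \eta=1/512 .
\]
Then $\psi=\eta N$ for $t^2\le\frac18$ and $\psi=0$ for $t^2\ge\frac58$. Also
\begin{equation}\label{eq:lip}
|\psi(t,\ell)-\psi(t,\ell')|\le8\eta|\ell-\ell'| .
\end{equation}
Where $|2\ell/N-t^2|<\frac18$, we have $\psi_t=0$. Elsewhere $|\psi_t|\le8\eta Nt$ and $|\ell/t-Nt/2|\ge N/(16t)$. Hence, for almost every $t\le1$,
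\begin{equation}\label{eq:psit}
|\psi_t(t,\ell)|\le\tfrac14\,|\ell/t-Nt/2| .
\end{equation}

Let $P$ multiply the $\ell$th Fourier coefficient on the circle of radius $t$ by $e^{\psi(t,\ell)}$, and regard $\psi_t$ as an operator in the same way. Then $P$ is bounded, self-adjoint and invertible, and it is a scalar near the origin. It commutes with $M$, with radial functions and with the angular component of $\nabla$, and $[\p_t,P]=\psi_tP$.

For a multiplication operator $f$ write $f^P=PfP^{-1}$. By \eqref{eq:lip}, the $(\ell,\ell')$ matrix entries of $a^P,b^P,\gamma^P$ on each circle are $O(\ep_0e^{-(1-8\eta)|\ell-\ell'|})$. By Schur's test, these operators have norm $O(\ep_0)$ on $L^2$.

\emph{Step 3: the energy estimate.} Take a smooth radial cutoff $\chi$ that is supported in $\{t<1\}$ and equals $1$ for $t^2\le\frac58$. Let $V=\chi PU$, and let $J$ be the radial vector with component $\psi_tV+\chi'U$. Since $P=I$ on the support of $\chi'$,
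\[
\chi P\nabla U=\nabla V-J,\qquad \nabla(\chi PV)=\chi P(\nabla V+J).
\]
Pair \eqref{eq:darboux} with $\chi PV$ in $L^2(\{|y|<1\},dy)$. This gives
\[
\big((I+a^P)(\nabla V-J),\nabla V+J\big)+\big(b^P\cdot(\nabla V-J),V\big)+N\big((1+\gamma^P)V,V\big)=4(MV,V).
\]
Taking real parts, we get
\[
\|\nabla V\|^2-\|J\|^2+\tfrac34N\|V\|^2\le C\ep_0\big(\|\nabla V\|^2+\|J\|^2+N\|V\|^2\big).
\]
By \eqref{eq:psit}, $\|J\|^2\le\frac18\|\nabla V\|^2+C\|U\|^2$. For small $\ep_0$ it follows that $\|V\|^2\le C\|U\|^2$.

On $\{t^2\le\frac18\}$, which contains $\Psi(D(0,\frac14))$, we have $V=e^{\eta N}U$. Therefore
\[
\int_{D(0,1/4)}F\le Ce^{-2\eta N}\sup_{D(0,2)}F .
\]
By \eqref{eq:sub}, $F$ is subharmonic, and the proof is complete.
\end{proof}

\begin{cor}\label{cor:step}
There are $\kappa,c>0$ such that if $\lambda\le\kappa\mu(z)^{-2}$, $\mu(z)/2\le r\le\rho(z)/2$, and $U$ is a solution on $D(z,r)$, then
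\[
F(z)\le e^{-c\Phi(z,r)}\sup_{D(z,r)}F .
\]
\end{cor}

\begin{proof}
Let $N_0\ge1$ be a large constant. If $\Phi(z,r)\le N_0$, use Lemma \ref{lem:mu}. Otherwise $\mu(z)<r\le\nu(z)/2$, and \eqref{eq:analytic} gives $\mu(z)^{-2}\sim B(z)\sim\Phi(z,r)/r^2$. Normalize at $(z,c_1r)$, where $c_1$ is so small that \eqref{eq:analytic} gives $|\beta|\le\ep_0$. Then $N=B(z)c_1^2r^2\sim\Phi(z,r)$. Proposition \ref{prop:gauss} applies if $\kappa$ is small and $N_0$ is large. Increasing $N_0$ absorbs its constant $C$.
\end{proof}

\subsection{Iteration}

\begin{thm}\label{thm:iterate}
Let $\Gamma\subset\C$ be closed, and suppose that $\lambda\le\kappa\mu^{-2}$ on $\C\setminus\Gamma$. If $U$ is a solution on $\C\setminus\Gamma$ with $F\le1$, then
\[
F(z)\le C\exp\Big(-c\inf_{v\in\Gamma}\DD(z,v)\Big),\qquad z\notin\Gamma .
\]
In particular, $F\equiv0$ if $\Gamma$ is empty.
\end{thm}

\begin{proof}
Let $z_0=z$, and write $\Phi_j=\Phi(z_j,\rho(z_j))\ge1$. As long as $\dist(z_j,\Gamma)\ge\rho(z_j)/2$, Corollary \ref{cor:step} provides $z_{j+1}\in D(z_j,\rho(z_j)/2)$ with $F(z_j)\le e^{-c\Phi_j}F(z_{j+1})$. If the process never stops, then $F(z)=0$.

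Suppose that it stops at $z_n$, and let $v$ be a point of $\Gamma$ nearest to $z_n$. If $n\ge1$, then $d_\sigma(z_j,z_{j+1})\les\Phi_j$ and $d_\sigma(z_n,v)\les\Phi_n\les\Phi_{n-1}$. Hence $\sum_{j<n}\Phi_j\ges d_\sigma(z,v)\ge\DD(z,v)$, and we are done.

If $n=0$ and $|z-v|\ge\mu(z)/2$, apply Corollary \ref{cor:step} with $r=|z-v|$. In the remaining case $\DD(z,v)\le1$, and there is nothing to prove.
\end{proof}

\section{Estimating $H(s,z,w)$}\label{sec:H}

We prove \eqref{eq:H} by finding its decay factors one at a time. Since $B\ge0$, \eqref{eq:mag} and the diamagnetic inequality \cite{AHS78} give
\begin{equation}\label{eq:dia}
|H(s,z,w)|\le\frac1{\pi s}e^{-|z-w|^2/s}.
\end{equation}

\begin{prop}\label{prop:space}
$|H(s,z,w)|\les\delta(s,z)^{-1}\delta(s,w)^{-1}e^{-c\DD(z,w)}$.
\end{prop}

\begin{proof}
By \eqref{eq:apriori} we may assume that $|z-w|>2\mu(z)$. Let $\Gamma=\bar D(w,\mu(w)/2)$. For $\zeta\notin\Gamma$, let $U(\zeta)\in L^2(\R)$ be the function $t\mapsto H(t,\zeta,w)$, extended by zero to $t\le0$.

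By \eqref{eq:dia} and \eqref{eq:deriv}, $U$ is smooth with values in the Sobolev space $H^1(\R)$. It is thus a solution with $M=-\p_t$ and $\lambda=0$. By \eqref{eq:dia}, $F(\zeta)\les|\zeta-w|^{-2}\les\mu(w)^{-2}$. Theorem \ref{thm:iterate} and Lemma \ref{lem:size} now give
\[
\int_0^\infty|H(t,\zeta,w)|^2\,dt\les\mu(w)^{-2}e^{-c\DD(\zeta,w)},\qquad\zeta\notin\Gamma .
\]
The disk $D(z,\delta(s,z)/2)$ misses $\Gamma$. Applying Lemma \ref{lem:reg} on it finishes the proof.
\end{proof}

\begin{prop}\label{prop:time}
$H(s,z,z)\les s^{-1}e^{-c\TT(s,z)}$.
\end{prop}

\begin{proof}
Let $\lambda=\kappa\TT(s,z)/(2s)$, and let $\Pi$ be the spectral projection of $\Box$ on $[0,\lambda]$. Let $T(\zeta,w)$ be the kernel of $e^{-s\Box/2}\Pi$, and put $U(\zeta)=T(\zeta,\cdot)\in L^2(\C)$. Then $U$ is a solution on $\C$, where $M$ is the transpose of $\Box\Pi$, so that $0\le M\le\lambda$. Moreover $F(\zeta)\le H(s,\zeta,\zeta)\le1/(\pi s)$.

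Let $\Gamma=\{v:\kappa\mu(v)^{-2}\le\lambda\}$. For $v\in\Gamma$ we have $s/\mu(v)^2\le\TT(s,z)/2$, and therefore $\DD(z,v)\ge\TT(s,z)/2>0$. Theorem \ref{thm:iterate} gives $F(z)\les s^{-1}e^{-c\TT(s,z)}$. Finally, by the spectral theorem,
\[
H(s,z,z)\le F(z)+e^{-s\lambda/2}H(s/2,z,z),
\]
and \eqref{eq:dia} bounds the last term.
\end{proof}

By Proposition \ref{prop:time} and the first inequality in \eqref{eq:apriori},
\[
|H(s,z,w)|\les s^{-1}e^{-c\TT(s,z)-c\TT(s,w)}.
\]
Take the geometric mean of this bound, \eqref{eq:dia} and Proposition \ref{prop:space}. After absorbing the powers of $s^{1/2}/\delta$, we have $|H|\les s^{-1}e^{-c\EE}$. Now \eqref{eq:deriv} gives \eqref{eq:H}.

\section{Proof of Theorems \ref{thm:H} and \ref{thm:G}}\label{sec:Hw}

As in \cite{Rai07}, we pass from $\Box$ to $\Boxw$ through the identity $\Zb e^{-s\Boxw}=e^{-s\Box}\Zb$. It gives $\p_se^{-s\Boxw}=Ze^{-s\Box}\Zb$, that is,
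\[
\p_s\Hw(s,z,w)=-Z\bar WH(s,z,w).
\]
So \eqref{eq:H} holds for $\Hw$ whenever $n\ge1$. The other estimates follow by integrating in time.

Let $z\ne w$. Since $e^{-t\Boxw}\to I$ strongly as $t\to0$,
\[
|\Hw(s,z,w)|=\Big|\int_0^s\p_t\Hw\,dt\Big|
\les e^{-c\DD(z,w)}\int_0^se^{-c\frac{|z-w|^2}t}\frac{dt}{t^2}
\les\frac{e^{-c\frac{|z-w|^2}s}e^{-c\DD(z,w)}}{|z-w|^2}.
\]
This is \eqref{eq:Hw} with $\alpha=0$ when $|z-w|\ge\delta(s,z)/2$. When $|z-w|<\delta(s,z)/2$, it follows from \eqref{eq:apriori}. Then \eqref{eq:deriv} gives \eqref{eq:Hw} for all $\alpha$, and letting $s\to\infty$ gives \eqref{eq:S}.

Next, $\Gw(s)=-\int_s^\infty\p_t\Hw\,dt$, and $\TT$ increases with $s$. Therefore
\begin{equation}\label{eq:Gint}
|Y^\alpha\Gw(s,z,w)|\les s^{-1-\frac12|\alpha|}e^{-c(\DD(z,w)+\TT(s,z)+\TT(s,w))}.
\end{equation}
This implies \eqref{eq:G} for $s\ge\mu(z)^2$. If $s<\mu(z)^2$, then $\TT(s,z)\le1$ and $\TT(s,w)\le1+\DD(w,z)$, so \eqref{eq:G} follows from \eqref{eq:Hw} and \eqref{eq:S}.

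It remains to treat the case $Y^\alpha S\equiv0$, $n=0$. Here $Y^\alpha\Hw=Y^\alpha\Gw$, and the geometric mean of \eqref{eq:Hw} and \eqref{eq:Gint} gives \eqref{eq:H} for $\Hw$. \qed

\section{Lower Bounds}\label{sec:lower}

\subsection{The Szeg\"o kernel on the diagonal}

\begin{lem}\label{lem:cont}
Let $B_j\ge0$ be nonconstant polynomials of degree at most $2m-2$ that converge to $B\not\equiv0$, which may be constant. Choose the weights $\phi_j$ and $\phi$ with no harmonic Taylor terms at $0$. Then $S_j(z,w)\to S(z,w)$ locally uniformly.
\end{lem}

\begin{proof}
We have $\Boxw_jf\to\Boxw f$ for $f$ in the common core $C_c^\infty$. Hence $e^{-s\Boxw_j}\to e^{-s\Boxw}$ strongly for each $s$. Also $\mu_j\to\mu$ locally uniformly. By \eqref{eq:G} and Lemma \ref{lem:size}(c), $\Hw_j(s)-S_j\to0$ as $s\to\infty$, uniformly in $j$ and locally uniformly in $(z,w)$. Thus $S_j\to S$ as distributions. By \eqref{eq:S}, the $S_j$ are locally bounded and equicontinuous.
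\end{proof}

Marzo and Ortega-Cerd\`a \cite{MO09} prove that $S(z,z)$ is comparable to $\mu(z)^{-2}$ whenever $B$ is a doubling measure. The polynomials $B\ge0$ with $\mu(0)=1$ form a compact set, so Lemma \ref{lem:cont} makes the constant depend on $m$ alone:
\begin{equation}\label{eq:Sdiag}
S(z,z)\ges\mu(z)^{-2}.
\end{equation}

\subsection{Analytic continuation of the kernels}
We use the following theorem of Vessella \cite{Ves99}, in the form given in \cite[Theorem 4]{AEWZ14}. Suppose that $|\p^\beta g|\le A_0|\beta|!\,a^{-|\beta|}$ on $\{|x|<8\}\subset\R^k$ for all $\beta$, and that $E\subset\{|x|<4\}$ has measure $\ep>0$. Then
\[
\sup_{|x|<4}|g|\le CA_0^{1-\theta}\Big(\sup_E|g|\Big)^{\theta},
\]
where $C$ and $\theta\in(0,1)$ depend only on $k,a,\ep$. Applying this with $E$ inside a sublevel set of $|g|$, we obtain the next lemma.

\begin{lem}\label{lem:remez}
Let $A\ge1$. Suppose that $g$ is holomorphic, with $|g|\le e^A$, on the complex $a$-neighborhood of $\{|x|\le8\}\subset\R^k$, and that $\sup_{|x|<4}|g|\ge e^{-A}$. Then $|g|\ge e^{-CA}$ on $\{|x|<4\}$ outside a set of measure at most $\ep$, where $C=C(k,a,\ep)$.
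\end{lem}

The required holomorphic bound comes from the standard device of adding variables, used for example in \cite{AEWZ14}.

\begin{lem}\label{lem:extend}
Suppose that $\phi$ has no harmonic Taylor terms at $0$, and put $N=1+\Phi(0,1)$. There is a complex neighborhood of $\bar D(0,16)^2\subset\R^4$, depending only on $m$, to which $H$, $\Hw$ and $\Gw$ extend holomorphically with modulus at most $Ce^{2N+4/s}$. The same holds for $S$, with the bound $Ce^{2N}$.
\end{lem}

\begin{proof}
Let $L=\Box$ or $\Boxw$ and $f\in L^2(\C)$. For $|\theta|,|t|<1$ put
\[
v(x,\theta,t)=e^{iN\theta}\cosh\big(t\sqrt{4L+N^2}\big)e^{-sL/2}f(x).
\]
Since $2\sqrt\lambda-s\lambda/2\le2/s$ for $\lambda\ge0$, the spectral theorem gives $\|v\|_{L^2}\les e^{N+2/s}\|f\|$. Put $\varphi=\phi/N$, a polynomial with bounded coefficients. By \eqref{eq:mag},
\[
\big[(\p_{x_1}+\varphi_{x_2}\p_\theta)^2+(\p_{x_2}-\varphi_{x_1}\p_\theta)^2+\p_\theta^2+\p_t^2\pm i(\triangle\varphi)\p_\theta\big]v=0 ,
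\]
with the upper sign for $\Box$. On $\{|x|<20\}$ this equation is uniformly elliptic and its coefficients satisfy uniform analytic bounds. The interior analyticity estimates of Morrey and Nirenberg \cite{MN57} give $|\p^\beta v|\le C^{|\beta|+1}|\beta|!\,\|v\|_{L^2}$ on compact subsets. Thus $e^{-sL/2}f=v(\cdot,0,0)$ extends to a fixed complex neighborhood of $\bar D(0,16)$, with modulus at most $Ce^{N+2/s}\|f\|$.

Each of our kernels has the form $\sum_ju_j(z)\overline{u_j(w)}$, where $u_j=e^{-sL/2}f_j$ and $\{f_j\}$ is an orthonormal basis of $L^2$, $(\ker\Zb)^\perp$ or $\ker\Zb$. In the last case we take $s=1$. By duality, $\sum_j|u_j|^2\les e^{2N+4/s}$ on the complex neighborhood. The lemma follows from Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Normalize at $(z_0,r_*)$, so that $z_0=0$, $r_*=1$, $r\le1$ and $\delta(s,0)\le1$. Let $K$ be the kernel in question, and put
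\[
A=1+s^{-1}+\Phi(0,1).
\]

We first find a point $\zeta\in\bar D(0,3)$ with
\begin{equation}\label{eq:onepoint}
K(s,\zeta,\zeta)\ge e^{-CA}.
\end{equation}
If $K=\Hw$ and $s\ge\mu(0)^2$, take $\zeta=0$ and use $\Hw(s,0,0)\ge S(0,0)$ and \eqref{eq:Sdiag}. In all other cases $s/\mu^*(1)^2\le A$. For $H$ and $\Gw$ this is because $r_*\ge R(s,z_0)$.

Choose $v\in\bar D(0,1)$ with $\mu(v)=\mu^*(1)$, and let $l=\delta(s,v)\le2$. In coordinates normalized at $(v,l)$, take a fixed nonzero real $g\in C_c^\infty(D(0,1))$ and put $f=Zg$. In those coordinates $\|f\|^2=(\Box g,g)\ge\frac14\sum_j\|\p_{x_j}g\|^2$ by \eqref{eq:mag}, and $f$ is bounded in $C^2$.

Returning to our coordinates, $f$ is supported in $D(v,l)$, is orthogonal to $\ker\Zb$, and satisfies $(Lf,f)\les l^{-2}\|f\|^2$ for $L=\Box,\Boxw$. By Jensen's inequality for the spectral measure of $f$,
\[
e^{-Cs/l^2}\|f\|^2\le(K(s)f,f)\le\pi l^2\|f\|^2\max_{\zeta\in\bar D(v,l)}K(s,\zeta,\zeta).
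\]
Since $s/l^2\le1+s/\mu^*(1)^2$, this proves \eqref{eq:onepoint}.

By \eqref{eq:onepoint} and Lemma \ref{lem:extend}, Lemma \ref{lem:remez} applies to $(z,\omega)\mapsto K(s,z,z+r\omega)$. From now on the constants may depend on $\ep$. Since $\delta(s,z)^{-2}\les A$ on $D(0,1)$, we get
\begin{equation}\label{eq:most}
|K(s,z,w)|\ge\delta(s,z)^{-2}e^{-CA}
\end{equation}
outside a set of relative measure $\ep/2$.

It remains to compare $A$ with the exponents in the theorem. Apply Lemma \ref{lem:remez} to $B/\max_{\bar D(0,1)}B$. After discarding another set of relative measure $\ep/2$, we may assume that
\[
B(z)\ges\max_{\bar D(0,1)}B,\qquad |z|<1-\ep/10,\qquad |\omega|>\ep/10 .
\]
Then $\nu(z)\ges1$ by \eqref{eq:nu}. Lemma \ref{lem:size}(a) therefore gives
\begin{equation}\label{eq:good}
\DD(z,v)\ges\Phi(0,1)\qquad\text{whenever }|v-z|\ge\ep/10 .
\end{equation}
There are three cases.

If $r_*=\delta(s,z_0)$, then $A\le3$.

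If $r_*=r$, then $|z-w|>\ep/10$, so \eqref{eq:good} gives $A\les1+|z-w|^2/s+\DD(z,w)$. For $\Gw$ the middle term is not needed, because $s^{-1}\le\mu(0)^{-2}\le\Phi(0,1)$.

If $r_*=R(s,z_0)>\delta(s,z_0)$, then $\mu(0)<1$ and $s=(1+\Phi(0,1))\mu^*(1)^2$. In particular $s\ge\Phi(0,1)\mu(0)^2\ge1$. For $|v-z|<\ep/10$ we have $s/\mu(v)^2\ge1+\Phi(0,1)$, and for all other $v$ we have \eqref{eq:good}. Hence $A\les\TT(s,z)$.

In each case \eqref{eq:most} gives the stated bound. \qed

\section{Proof of Theorems \ref{thm:tube} and \ref{thm:char}}\label{sec:tube}

\begin{proof}[Proof (Theorem \ref{thm:tube})]
The function $\sigma$ depends only on $x_1$ and tends to infinity with $|x_1|$. So $d_\sigma(z+iy,w)=\sigma_*y+O(1)$, while $\Phi(z+iy,|z+iy-w|)\ges y^2$ for large $y$, with constants depending on $\phi,z,w$. This gives the limit of $\DD/y$, and \eqref{eq:S} gives the upper bound.

For the lower bound we use the well-known formula \cite{Nag86}
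\[
S(z,w)=\frac{e^{-\phi(z)-\phi(w)}}{2\pi}\int_\R\frac{e^{\eta(z+\bar w)}}{\FF(\eta)}\,d\eta,\qquad
\FF(\eta)=\int_\R e^{2\eta x-2\phi(x)}\,dx .
\]
It follows by taking the Fourier transform in $x_2$, after which $\ker\Zb$ is spanned at frequency $\eta$ by $e^{\eta x_1-\phi}$. The role of the complex zeros of the entire function $\FF$ was exploited in \cite{CG92,Chr13b}, and what follows is a quantitative form of that idea.

Suppose that the $\limsup$ is less than $-a<0$. The modulus of the integral is even in $\Imm(z-w)$. By Fourier inversion, $1/\FF$ extends holomorphically to $|\Imm\eta|<a$, so $\FF$ has no zeros there. We must show that $a\les\sigma_*$.

Translating $x$ and subtracting an affine function from $\phi$ only translates the zeros of $\FF$ horizontally. We may thus assume that $\sigma(0)=\sigma_*$ and $\phi(0)=\phi'(0)=0$. Write $\mu=\mu(0)$ and $\rho=\rho(0)$, and define $r>0$ by $\Phi(0,r)=ar$. It suffices to prove that $r\les\rho$, since then $a=\Phi(0,r)/r\les\sigma_*$. So assume that $r>\rho$. Then $ar\ge(r/\mu)^2\ge1$.

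By the equivalence of norms,
\[
\phi(\pm r)=\int_0^r(r-x)B(\pm x)\,dx\ge2c_1ar
\]
for some $c_1\in(0,1)$. By convexity, $\phi(x)\ge2c_1a|x|$ for $|x|\ge r$. Hence $|\FF(\eta)|\les re^{2ar}$ for $|\eta|\le c_1a$. On the other hand, $\phi\le\frac12$ on $[-\mu,\mu]$, so $\FF(0)\ges\mu$. Therefore $\log|\FF(\eta)/\FF(0)|\les ar$ for $|\eta|\le c_1a$. Since $\log\FF$ is holomorphic on this disk, the Borel--Carath\'eodory inequality gives
\[
|(\log\FF)''(0)|\les\frac ra=\Big(\max_{\bar D(0,r)}B\Big)^{-1}.
\]
But $(\log\FF)''(0)$ is four times the variance of the probability density $e^{-2\phi}/\FF(0)$. That density is at most $C/\mu$, so its variance is at least $c\mu^2$. Consequently
\[
\max_{\bar D(0,r)}B\les\mu^{-2}\le\max_{\bar D(0,\rho)}B,
\]
and \eqref{eq:growth} yields $r\les\rho$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:false})]
Suppose that $p$ depends only on $x_1$ and that \eqref{eq:oldS} holds. Then for every real $x$,
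\[
\limsup_{y\to+\infty}y^{-1}\log|S(x+iy,x)|\le-c/\mu(x).
\]
Since $\mu(x)^{-2}\ge B(x)\to\infty$ as $x\to\infty$, this contradicts Theorem \ref{thm:tube}. So \eqref{eq:oldS} fails for every such $p$ with $\triangle p$ nonconstant.

For \eqref{eq:oldT}, let $s\to\infty$, so that $R=R(s,0)\to\infty$ and $\Phi(0,R)\le s/\mu(0)^2$. Taking $v=0$ in the definition of $\TT$ shows that $\TT(s,z)\les s/\mu(0)^2$ on $D(0,R)$. By Theorem \ref{thm:lower} with $r=0$, and by Lemma \ref{lem:remez} applied to $B$, there is a point $z\in D(0,R)$ with
\[
K(s,z,z)\ges\delta(s,z)^{-2}e^{-Cs/\mu(0)^2}\qquad\text{and}\qquad
\mu(z)^{-2}\ge B(z)\ges\max_{\bar D(0,R)}B .
\]
The last quantity tends to infinity, which contradicts \eqref{eq:oldT}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:char})]
In this proof the constants may depend on $p$.

(c)$\Rightarrow$(b). Under (c), $\triangle p$ has finitely many real zeros. Near a zero $z_0$ it is comparable to a power of $|z-z_0|$, and near infinity it is comparable to a power of $|z|$. Let $\Sigma$ consist of these zeros and the origin, and let $k$ be its cardinality. Then $B(\zeta)\ges\max_{\bar D(\zeta,\dist(\zeta,\Sigma))}B$, so $\nu(\zeta)\ges\dist(\zeta,\Sigma)$ by \eqref{eq:nu}.

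Let $r=|z-w|$. For a set of $t\in(0,r)$ of measure at least $r/2$, the circle $|\zeta-z|=t$ stays at distance at least $r/(4k)$ from $\Sigma$. On such a circle $\rho\ges r$, and hence $\sigma\ges\Phi(z,r)/r$. Every path from $z$ to $w$ crosses all these circles. Thus $\DD(z,w)\sim\Phi(z,r)$, uniformly in $\tau$.

(b)$\Rightarrow$(a). Use $\Phi(z,r)\ge r/\mu(z)-1$.

(a)$\Rightarrow$(c). Fix the constants in \eqref{eq:oldS}. Let $\mathcal P$ be the set of nonconstant polynomials $B\ge0$ of degree at most $2m-2$ such that \eqref{eq:oldS} holds for every positive multiple of $B$. The set $\mathcal P$ is invariant under translations, rotations and dilations. By Lemma \ref{lem:cont}, it contains every nonconstant limit of its elements.

Suppose that $\triangle p\in\mathcal P$ and that (c) fails. Rescaling at infinity, or at a zero of $\triangle p$, produces a homogeneous $B_0\in\mathcal P$ that vanishes on a line through the origin. After a rotation, $B_0=x_1^jQ$ with $j\ge2$ and $Q(i)\ne0$. As $r\to0$, $r^{-j}B_0(i+rz)\to Q(i)x_1^j$. Hence \eqref{eq:oldS} holds for a weight that depends only on $x_1$ and has nonconstant Laplacian. We saw in the proof of Corollary \ref{cor:false} that this is impossible.
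\end{proof}

\end{document}
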